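\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\hd}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\res}[2]{\par\medskip\noindent{\bf #1.}\ {\it #2}\par\medskip}

\begin{document}

\begin{center}
{\large\bf Symmetries and Conservation Laws of All Orders for\\ Generalized Kadomtsev-Petviashvili Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

All local generalized symmetries of the generalized Kadomtsev-Petviashvili equation (GKPE) $(u_t+uu_x+\beta(t)u+\gamma(t)u_{xxx})_x+\sigma(t)u_{yy}=0$, $\gamma\sigma\ne0$, are determined, with no bound on their order. Each is equivalent to a point symmetry. The same is proved for every nonlinear equation $u_{xt}+\gamma\,\partial_x^Nu+\sigma u_{yy}+F=0$, $N\ge3$, in which $F$ has lower weight than the other terms and the coefficients may depend on $x,y,t$. The KP equation itself is included. Two explicit functions of $\beta,\gamma,\sigma$ decide the symmetry algebra of the GKPE. All local conservation laws of the GKPE and of its potential form are also found.

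\medskip
AMS Classification Numbers: 35B06, 35Q53, 37K10, 17B66.

\hd{1. \ Introduction}

The Kadomtsev-Petviashvili (KP) equation
\begin{equation}
(u_t+uu_x+u_{xxx})_x+\epsilon u_{yy}=0,\qquad \epsilon=\pm1, \label{kp}
\end{equation}
governs weakly nonlinear long waves that vary slowly in the transverse direction. Its point symmetries contain three arbitrary functions of time (Schwarz [14]; David, Kamran, Levi and Winternitz [5]). Chapovskyi and Koval [4] recently computed its point symmetry pseudogroup and showed that contact transformations add nothing to it. Its known higher symmetries are nonlocal (see Mikhailov and Yamilov [10]). Orlov and Winternitz [12] extracted the local members of the known family and obtained the point symmetries. We know of no earlier proof that excludes local higher symmetries outside that family.

Brugarino and Greco [3] applied the Painlev\'e test to
\begin{equation}
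(u_t+au+bu_x+fuu_x+gu_{xxx})_x+hu_{yy}=k, \label{bg}
\end{equation}
where all coefficients depend on $x,y,t$. G\"ung\"or and Winternitz [7] found which equations
\begin{equation}
(u_t+p(t)uu_x+q(t)u_{xxx})_x+\sigma u_{yy}+au_y+bu_{xy}+cu_{xx}+eu_x+fu+h=0, \label{gw}
\end{equation}
with $\sigma,a,\dots,h$ depending on $y,t$, have point symmetries containing arbitrary functions. A Virasoro subalgebra occurs only when (\ref{gw}) can be transformed into (\ref{kp}). G\"ung\"or and \"Ozemir [6] made this condition explicit for the subclass with only the three coefficients $p(t),q(t),\sigma(t)$.

Mayil Vaganan, Pandiaraja and Senthilkumaran [9] showed that the GKPE
\begin{equation}
(u_t+uu_x+\beta(t)u+\gamma(t)u_{xxx})_x+\sigma(t)u_{yy}=0,\qquad\gamma\sigma\neq0, \label{gkp}
\end{equation}
always admits the algebra $L_p$ spanned by
\begin{equation}
X(f)=f\partial_x+\dot f\partial_u,\qquad
Y(g)=g\partial_y-\frac{y\dot g}{2\sigma}\partial_x-\frac y2\frac{d}{dt}\Big(\frac{\dot g}{\sigma}\Big)\partial_u, \label{XY}
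\end{equation}
where $f(t),g(t)$ are arbitrary and a dot denotes $d/dt$. They gave three choices of coefficients for which the algebra is larger.

Conservation laws of such equations have been classified under a bound on the order of the multiplier. See Anco, Gandarias and Recio [1], Anco and Recio [2] and, for a fifth-order family, Serwa [15]. In one space dimension there are results with no such bound, for instance those of Va\v s\'\i\v cek [16] on the generalized Kawahara equation.

Here we remove the restriction on the order in two space dimensions. Fix an integer $N\ge3$. Give the derivative $u_J=\partial_x^i\partial_y^j\partial_t^lu$, $J=(i,j,l)$, the {\it weight}
\[
|J|=i+\tfrac N2\,j+(N-1)\,l,
\]
and consider
\begin{equation}
E:=u_{xt}+\gamma(x,y,t)\,\partial_x^Nu+\sigma(x,y,t)\,u_{yy}+F=0. \label{E}
\end{equation}
All functions are smooth, $(x,y,t)$ ranges over a product of open intervals, and $\gamma,\sigma$ have no zeros. We make two assumptions.
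\begin{itemize}
\item[(H1)] $F$ is a polynomial in the $u_J$, $|J|>0$, with coefficients depending on $x,y,t,u$. In each monomial the weights add up to less than $N$.
\item[(H2)] $F$ is nonlinear: there is no nonempty open set on which all the derivatives $\partial^2F/\partial u_J\partial u_K$, $|J|,|K|\ge0$, vanish.
\end{itemize}
The case $N=4$ contains (\ref{kp})--(\ref{gkp}), provided the coefficients of $uu_x$, $u_{xxx}$ and $u_{yy}$ do not vanish. The case $N=3$ contains the Kuznetsov-Zabolotskaya-Khokhlov equations of [6], and $N=6$ contains the nonlinear equations of [15].

Our main result is that {\it every local generalized symmetry of (\ref{E}) is equivalent to a point symmetry}. From it we obtain the full algebra of generalized symmetries of each GKPE. The same method gives all its local conservation laws.

The proof uses functions that are additive on resonant triples of waves, an idea due to Zakharov and Schulman [18]. It is also related to the symbolic method of Sanders and Wang [13] and Wang [17]. We apply these ideas to leading symbols at a single point of the jet space. The symmetry therefore need not be polynomial, and the coefficients need not be constant.

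The plan is the following. Section 2 proves the main result. Section 3 classifies the symmetry algebras of the GKPE, and section 4 reduces the equations with one extra symmetry to constant coefficients. Sections 5 and 6 treat the conservation laws of the GKPE and of its potential form. Section 7 contains the conclusions.

\hd{2. \ The generalized symmetries of equation (\ref{E})}

\noindent{\bf 2.1 Coordinates and symbols.}
Let $D^J=D_x^iD_y^jD_t^l$ denote total derivatives. Order the $u_J$ by weight, and those of equal weight by $j$. Then $D^KE$ equals $\sigma D^Ku_{yy}$ plus a function of $x,y,t$ and earlier derivatives. Call $x,y,t$ and the $u_J$ with $j\le1$ the {\it free coordinates}. Together with the $D^KE$ they form a coordinate system on the jet space. By themselves they are coordinates on the manifold $\cE$ where all $D^KE$ vanish. Every function below depends on finitely many coordinates.

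For a function $G$ on the jet space put
\[
G'\phi=\sum G_{u_J}D^J\phi,\qquad G''(\phi,\psi)=\sum G_{u_Ju_K}D^J\phi\,D^K\psi,
\]
and define $G'''$ likewise. Write $\cL$ and $H$ for $E'$ and $E''=F''$ on $\cE$. A {\it generalized symmetry} is given by a characteristic $Q$ with $\cL Q=0$ on $\cE$. Characteristics that agree on $\cE$ are equivalent (Olver [11], chapter 5), so we take $Q$ to depend on the free coordinates only.

We use linear operators $\sum a_JD^J\phi$ and bilinear operators $\sum a_{JK}D^J\phi\,D^K\psi$ with coefficients defined on $\cE$, or on an open subset of it. The weight of an operator is the largest $|J|$, respectively $|J|+|K|$, that occurs. If the weight is at most $w$, the {\it symbol of weight $w$} is
\[
\sum_{|J|=w}a_Jk^J\quad\mbox{or}\quad\sum_{|J|+|K|=w}a_{JK}k_1^Jk_2^K,
\qquad k=(p,q,\omega),\quad k^J=p^iq^j\omega^l .
\]
An operator or polynomial is {\it reduced} if all its multi-indices have $j\le1$. Thus $Q'$ and $Q''$ are reduced.

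The Leibniz rule gives the following properties. Symbols of linear operators multiply under composition. The commutator of operators of weights $w_1,w_2$ has weight at most $w_1+w_2-1$. If $\mathcal A$ is linear with symbol $\alpha(k)$ and $\mathcal B$ is bilinear, the symbols of $\mathcal{AB}(\phi,\psi)$, $\mathcal B(\mathcal A\phi,\psi)$ and $\mathcal B(\phi,\mathcal A\psi)$ are that of $\mathcal B$ times $\alpha(k_1+k_2)$, $\alpha(k_1)$ and $\alpha(k_2)$.

By (H1), $H$ has weight less than $N$, while $\cL$ has weight $N$ and symbol
\[
P(k)=p\,\omega+\gamma p^N+\sigma q^2 .
\]
Since $P$ is a nonzero polynomial at every point, composition with $\cL$ raises the weight of a nonzero linear operator by exactly $N$.

\medskip\noindent{\bf 2.2 Resonant pairs.}
Fix a point of $\cE$, so that symbols become polynomials with numerical coefficients. The polynomial $P$ vanishes on the surface $\Sigma$ formed by the points
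\[
k(p,s)=(p,\ sp,\ -\gamma p^{N-1}-\sigma s^2p),\qquad (p,s)\in\mathbb C^2 .
\]
For generic $(p,\omega)$ there are two values of $q$ with $(p,q,\omega)\in\Sigma$. Hence {\it a reduced polynomial that vanishes on $\Sigma$, or on $\Sigma\times\Sigma$, is zero}.

For $k_1=k(p_1,s_1)$ and $k_2=k(p_2,s_2)$, expansion gives
\begin{equation}
P(k_1+k_2)=p_1p_2\big[\gamma\Delta-\sigma(s_1-s_2)^2\big], \label{P12}
\end{equation}
where
\[
\Delta(p_1,p_2)=(p_1+p_2)\,\frac{(p_1+p_2)^{N-1}-p_1^{N-1}-p_2^{N-1}}{p_1p_2}.
\]
This is a symmetric polynomial with nonnegative coefficients, and $\Delta(p,0)=(N-1)p^{N-2}$. A pair $(k_1,k_2)\in\Sigma\times\Sigma$ is {\it resonant} if $P(k_1+k_2)=0$.

Write $\mathcal B\equiv0$ if the bilinear operator $\mathcal B$ is a combination, with function coefficients, of products $D^J(\cL\phi)\,D^K\psi$ and $D^J\phi\,D^K(\cL\psi)$. We claim that the symbol of such an operator vanishes on $\Sigma\times\Sigma$. By the ordering in 2.1, the $D^J$ with $j\le1$ and the $D^K\cL$ form a basis of the linear operators. Those of weight at most $w$ span the operators of weight at most $w$. Their pairwise products have the same two properties for bilinear operators. If $\mathcal B\equiv0$ has weight at most $w$, its unique expansion therefore contains only products of weight at most $w$ with a factor $D^K\cL$. So its symbol lies in the ideal generated by $P(k_1)$ and $P(k_2)$, which proves the claim.

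Now let $\mathcal A$ be linear of weight $N$ with symbol $P$. Let $\mathcal B$ be reduced, let $\mathcal C$ have weight at most $w$, and suppose $\mathcal{AB}\equiv\mathcal C$. If $\mathcal B$ were nonzero of weight greater than $w-N$, with symbol $\hat{\mathcal B}$, then $P(k_1+k_2)\hat{\mathcal B}$ would vanish on $\Sigma\times\Sigma$. But (\ref{P12}) is a nonzero polynomial in $p_1,p_2,s_1,s_2$, so $\hat{\mathcal B}$ would vanish there too. Being reduced, it would be zero at every point of $\cE$, a contradiction. Hence $\mathcal B$ is zero or has weight at most $w-N$. On $\Sigma\times\Sigma$ the symbol of $\mathcal C$ is then a multiple of $P(k_1+k_2)$. This gives:

\res{Lemma 1}{Let $\mathcal{AB}\equiv\mathcal C$, where $\mathcal A$ has weight $N$ and symbol $P$, $\mathcal B$ is reduced, and $\mathcal C$ has weight at most $w$. Then the symbol of weight $w$ of $\mathcal C$ vanishes at all resonant pairs. If $w<N$, then $\mathcal B=0$.}

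Next let $e(k_1,k_2)$ be a nonzero symmetric polynomial whose monomials have weight less than $N$. Let $r(k)$ be a reduced polynomial with no constant or linear terms. Suppose that
\begin{equation}
e(k_1,k_2)\,\big[r(k_1+k_2)-r(k_1)-r(k_2)\big]=0\quad\mbox{at all resonant pairs.} \label{add}
\end{equation}
Fix a real or imaginary value of $\sqrt{\gamma/\sigma}$ and put $\delta=\sqrt{\gamma/\sigma}\,\sqrt{\Delta(p_1,p_2)}$. By (\ref{P12}) there are two families of resonant pairs,
\[
k_1=k(p_1,s),\quad k_2=k(p_2,s\pm\delta),\qquad p_1,p_2>0,\quad s\in\mathbb C .
\]
The exchange of $k_1$ and $k_2$ interchanges them.

We first show that $e$ vanishes identically on neither family. The bound on the weight forces
\[
e=e_0(p_1,p_2)+q_1e_1(p_1,p_2)+q_2e_1(p_2,p_1)+e_2\cdot(\omega_1+\omega_2)
\]
with $e_2$ constant. If $e$ vanished on one family, by symmetry it would vanish on both. The coefficient of $s^2$ is $-\sigma e_2\cdot(p_1+p_2)$, so $e_2=0$. The difference of the values on the two families is then $2\delta p_2e_1(p_2,p_1)$, so $e_1=0$. Finally $e_0=0$, contrary to $e\ne0$.

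Both factors in (\ref{add}) are real-analytic functions on the connected parameter domain. Hence
\[
r(k_1+k_2)=r(k_1)+r(k_2),\qquad P(k_1+k_2)=0
\]
on both families. Differentiate these identities in $p_2$ and let $p_2\to0$. Here $\delta$ remains smooth and tends to $\delta_0\ne0$, and $k_2\to0$. Since $\nabla r(0)=0$, we obtain
\[
z_\pm\cdot\nabla r(k_1)=z_\pm\cdot\nabla P(k_1)=0,\qquad
z_\pm=\big(1,\ s\pm\delta_0,\ -\sigma(s\pm\delta_0)^2\big).
\]
The vectors $z_\pm$ are independent, and $\nabla P(k_1)\neq0$ because $P_\omega=p_1$. So $\nabla r(k_1)$ is a multiple of $\nabla P(k_1)$. Both partial derivatives of the polynomial $r(k(p,s))$ therefore vanish for $p>0$. This polynomial is thus constant, with value $r(0)=0$. As $r$ is reduced, we have shown:

\res{Lemma 2}{Let $e\neq0$ be symmetric with monomials of weight less than $N$, and let $r$ be reduced with no constant or linear terms. Then (\ref{add}) implies $r=0$.}

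\noindent{\bf 2.3 The defining equations.}
Let $Q$ be a generalized symmetry and put $R=Q'$. By Hadamard's lemma in the coordinates of 2.1, $E'Q=ME$ identically, for some operator $M=\sum M_KD^K$. Take the first and second variations of this identity and restrict them to $\cE$. Every term in which $M$ is varied contains a total derivative of $E$, $E'\phi$ or $E'\psi$. Hence
\begin{align}
(M-R)\cL&=[\cL,R]+H(Q,\cdot\,), \label{v1}\\
\cL\,Q''(\phi,\psi)&\equiv(M-R)H(\phi,\psi)+\{R,H\}(\phi,\psi)-F'''(Q,\phi,\psi), \label{v2}
\end{align}
where
\[
\{R,H\}(\phi,\psi)=RH(\phi,\psi)-H(R\phi,\psi)-H(\phi,R\psi).
\]

Separate the terms of first order in $R$:
\[
R=R_1-V,\quad V=\xi D_x+\eta D_y+\tau D_t,\quad(\xi,\eta,\tau)=-(Q_{u_x},Q_{u_y},Q_{u_t}).
\]
At this stage $\xi,\eta,\tau$ are arbitrary functions on $\cE$. Let $n$ be the weight of $R_1$, with $n=0$ if $R_1=0$, and let $r$ be its symbol. Define
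\[
d=\begin{cases}
N-2&\mbox{if $D_x\tau$ is not identically zero},\\
N/2-1&\mbox{if $D_x\tau=0$ but $(D_x\eta,D_y\tau)$ is not identically zero},\\
0&\mbox{if } D_x\tau=D_x\eta=D_y\tau=0 .
\end{cases}
\]
We have $[D_x,V]=(D_x\xi)D_x+(D_x\eta)D_y+(D_x\tau)D_t$, and similarly for $D_y$ and $D_t$. So commutation with $V$ raises weights by at most $d$. Since $V$ is a derivation, the weight of $\{V,H\}$ also exceeds that of $H$ by at most $d$.

\medskip\noindent{\it Step 1. Either $d=0$ or $d<n$.}
In the first two cases of the definition of $d$, the symbol of weight $N+d$ of $[\cL,V]$ is respectively
\[
(D_x\tau)\,\omega\,(\omega+N\gamma p^{N-1}),\qquad
q\big[(D_x\eta)(\omega+N\gamma p^{N-1})+2\sigma(D_y\tau)\,\omega\big].
\]
It is reduced, and it is nonzero at some point of $\cE$. Suppose $d>0$ and $d\ge n$. Then $[\cL,R_1]$ and $H(Q,\cdot\,)$ have weight less than $N+d$. By (\ref{v1}) the symbol above is a multiple of $P$, which is impossible for a nonzero reduced polynomial.

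We also read off from (\ref{v1}) that $M-R$ has weight at most $\max(d,n-1)$.

\medskip\noindent{\it Step 2. $n=0$.}
Suppose $n>0$, so that $d<n$. Then $r$ has no constant term, and by the definition of $R_1$ it has no linear terms. Restrict all operators to the nonempty open set $U\subset\cE$ on which $r\ne0$. The function $F$ depends only on free coordinates, so by (H2) the operator $H$ is not zero on $U$. Let $m<N$ be its weight on $U$ and $e$ its symbol, which is symmetric.

The coefficients $F_{u_Ju_K}$ with $|J|+|K|>m$ vanish on $U$ together with their derivatives. Thus $F'''(Q,\cdot\,,\cdot\,)$ has weight at most $m$. By Step 1, $(M-R)H$ and $\{V,H\}$ have weight less than $m+n$. The right side of (\ref{v2}) therefore has weight at most $m+n$. Its symbol of that weight comes from $\{R_1,H\}$ alone and equals
\[
e(k_1,k_2)\,\big[r(k_1+k_2)-r(k_1)-r(k_2)\big].
\]
Lemma 1 gives (\ref{add}). At a point of $U$ where $e\ne0$, Lemma 2 gives $r=0$. This contradicts the definition of $U$.

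\medskip\noindent{\it Step 3. $Q''=0$.}
We now have $n=0$, and hence $d=0$. The right side of (\ref{v2}) has weight at most that of $H$, which is less than $N$. Lemma 1 gives $Q''=0$.

\medskip
So $Q$ is affine in the $u_J$, with coefficients depending only on $x,y,t$. It has order at most one because $n=0$, and $\tau_x=\tau_y=\eta_x=0$ because $d=0$. We have proved the main result.

\res{Theorem 1}{Under (H1) and (H2), every generalized symmetry of (\ref{E}) is equivalent to one with characteristic
\begin{equation}
Q=\nu(x,y,t)\,u+\chi(x,y,t)-\xi(x,y,t)\,u_x-\eta(y,t)\,u_y-\tau(t)\,u_t, \label{Q}
\end{equation}
that is, to the point symmetry $\xi\partial_x+\eta\partial_y+\tau\partial_t+(\nu u+\chi)\partial_u$.}

Both hypotheses are needed. If $F=0$ and $\gamma,\sigma$ are constant, every $u_J$ is a symmetry. Replacing $u$ by $e^u$ in that equation and dividing by $e^u$ gives a nonlinear equation which still has higher symmetries. Its monomials have weight exactly $N$.

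\hd{3. \ The symmetry algebra of the GKPE (\ref{gkp})}

By Theorem 1, only a finite computation remains. We carry it out with transformations of the type used in [6, 7]. Put $\Gamma=\dot\gamma/\gamma$, $S=\dot\sigma/\sigma$ and
\begin{equation}
b=\beta+\frac{3\Gamma+S}4,\qquad
\kappa=\frac{\beta\Gamma-\dot\beta-\dot S}3+\frac{3\Gamma^2+2\Gamma S+3S^2}{24}. \label{bk}
\end{equation}

Allow an extra term $h(t)$ on the left of (\ref{gkp}). Given $T(t),A(t),C(t)$ with $\dot TAC\ne0$, set
\begin{equation}
\bar t=T,\quad\bar x=Ax+By^2,\quad\bar y=Cy,\quad u=\frac{\dot T}A\,\bar u-ax+\theta y^2, \label{tr}
\end{equation}
where
\[
a=\frac{\dot A}A,\quad c=\frac{\dot C}C,\quad B=-\frac{Ac}{4\sigma},\quad\theta=\frac{\dot c+c(a-c-S)}{4\sigma}.
\]
On substitution, the terms $x\bar u_{\bar x\bar x}$, $y\bar u_{\bar x\bar y}$ and $y^2\bar u_{\bar x\bar x}$ carry the factors $\dot A-aA$, $A\dot C+4\sigma BC$ and $A\dot B+A^2\theta+4\sigma B^2$. All three vanish. After division by $\dot T^2$ the equation has its original form, with
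\begin{equation}
\begin{gathered}
\bar\gamma=\frac{\gamma A^3}{\dot T},\qquad\bar\sigma=\frac{\sigma C^2}{A\dot T},\qquad
\dot T\bar\beta=\beta+\frac{\ddot T}{\dot T}-2a-\frac c2,\\
\dot T^2\bar h=h+a^2-\dot a-\beta a+2\sigma\theta .
\end{gathered}\label{law}
\end{equation}
Start from $h=0$ and choose $T=t$, $A=\gamma^{-1/3}$, $C=|A/\sigma|^{1/2}$. Then $a=-\Gamma/3$, $c=-(\Gamma+3S)/6$ and $2\sigma\theta=(\dot c+c^2)/2$. With the bars dropped, the GKPE becomes
\begin{equation}
(u_t+uu_x+bu+u_{xxx})_x+\epsilon u_{yy}+h=0,\qquad h=\kappa+\tfrac13\dot b,\quad\epsilon={\rm sgn}(\gamma\sigma). \label{can}
\end{equation}

For a characteristic (\ref{Q}), the invariance condition is the identity $E'Q+VE=\mu E$, where $\mu$ is the coefficient of $u_{xt}$ on the left. For (\ref{can}), the coefficients of $u_{xt}$, $u_{xxxx}$, $u_{yy}$ and $u_x^2$ give
\[
\mu=\nu-\xi_x-\dot\tau=\nu-4\xi_x=\nu-2\eta_y=2\nu-2\xi_x .
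\]
Thus $\xi_x=\dot\tau/3$, $\eta_y=-\nu=2\dot\tau/3$ and $\mu=-2\dot\tau$. The coefficients of $u_{xy}$ and $u_{xx}$ give $\eta_t+2\epsilon\xi_y=0$ and $\chi=\xi_t$. The vector field is therefore $X(f)+Y(g)+Z(\tau)$, where $X,Y$ are given by (\ref{XY}) with $\sigma=\epsilon$, and
\[
Z(\tau)=\tau\partial_t+\Big(\frac{\dot\tau x}3-\frac{\epsilon\ddot\tau y^2}6\Big)\partial_x+\frac{2\dot\tau y}3\partial_y
+\Big(\frac{\ddot\tau x-2\dot\tau u}3-\frac{\epsilon\dddot\tau y^2}6\Big)\partial_u .
\]
The only remaining conditions come from the coefficient of $u_x$ and from the term free of $u$:
\begin{gather*}
\nu_t-\xi_{xt}+2\chi_x-\epsilon\xi_{yy}+b(\nu-\xi_x)+\tau\dot b=\mu b,\\
\chi_{xt}+b\chi_x+\epsilon\chi_{yy}+\tau\dot h=\mu h .
\end{gather*}
They simplify to $\tau\dot b+\dot\tau b=0$ and $\frac13b\ddot\tau+\tau\dot h+2\dot\tau h=0$. Subtracting a third of the derivative of the first from the second, we get
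\begin{equation}
\tau\dot b+\dot\tau b=0,\qquad\tau\dot\kappa+2\dot\tau\kappa=0. \label{cl}
\end{equation}

A symmetry with $\tau=0$ is determined by $\xi$ and $\eta$ at $y=0$. These symmetries are therefore the images of the fields (\ref{XY}), with $f,g$ replaced by $Af,Cg$, and we keep the name $L_p$ for them. The fields $X,Y,Z$ are those of the KP algebra [5]. Their commutators are shown in Table 1.

\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
&$X(f_2)$&$Y(g_2)$&$Z(\tau_2)$\\ \hline
$X(f_1)$&$0$&$0$&$X(\frac13\dot\tau_2f_1-\tau_2\dot f_1)$\\ \hline
$Y(g_1)$&$0$&$\frac\epsilon2X(\dot g_1g_2-g_1\dot g_2)$&$Y(\frac23\dot\tau_2g_1-\tau_2\dot g_1)$\\ \hline
$Z(\tau_1)$&$X(\tau_1\dot f_2-\frac13\dot\tau_1f_2)$&$Y(\tau_1\dot g_2-\frac23\dot\tau_1g_2)$&$Z(\tau_1\dot\tau_2-\dot\tau_1\tau_2)$\\ \hline
\end{tabular}

\smallskip Table 1.
\end{center}

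By (\ref{cl}), $b\tau=c_1$ and $\kappa\tau^2=c_2$ are constants. Let $\tau$ be a nonzero solution. If $c_1\neq0$, then $b$ has no zeros and $\kappa/b^2$ is constant. If $c_1=0\ne c_2$, then $\kappa$ and $\tau$ have no zeros and $b=0$. If $c_1=c_2=0$, then $b$ and $\kappa$ vanish wherever $\tau\ne0$. This leaves four mutually exclusive cases. In each of them the listed functions $\tau$ do satisfy (\ref{cl}).

\medskip\noindent{\bf Case i.} $b$ has no zeros and $\kappa/b^2$ is constant.

Here $\tau$ is a multiple of $1/b$, and the algebra is $L_p\oplus_s\{Z(1/b)\}$.

\medskip\noindent{\bf Case ii.} $b$ is identically zero and $\kappa$ has no zeros.

Here $\tau$ is a multiple of $|\kappa|^{-1/2}$, and the algebra is $L_p\oplus_s\{Z(|\kappa|^{-1/2})\}$.

\medskip\noindent{\bf Case iii.} $b=\kappa=0$ on some subinterval.

The algebra is $L_p\oplus_s\{Z(\tau)\}$, where $\tau$ is any smooth function that vanishes wherever $(b,\kappa)\neq(0,0)$. On the subinterval, (\ref{can}) is the KP equation. This is the Virasoro case of [6, 7].

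\medskip\noindent{\bf Case iv.} All other coefficients.

Here $\tau=0$ and the algebra is $L_p$.

\medskip
Combining this list with Theorem 1, we arrive at the following.

\res{Theorem 2}{For all smooth $\beta,\gamma,\sigma$ with $\gamma\sigma\ne0$, the algebra of generalized symmetries of all orders of the GKPE, written in the variables of (\ref{can}), is the one given in Cases i--iv.}

The three extensions in [9] have constant $b$ and $\kappa$, and correspond to $\tau=1$. There are many others. If $\gamma,\sigma$ are powers of $t$ and $\beta=\beta_0/t$, $t>0$, then $\tau=t$ solves (\ref{cl}). For arbitrary $\gamma$ and $\sigma$, the choice $\beta=-(3\Gamma+S)/4$ gives Case ii on every interval where $\kappa\ne0$.

\hd{4. \ Reduction to constant coefficients}

In Cases i and ii apply (\ref{tr}) to (\ref{can}), with $A=\dot T^{1/3}$ and $C=A^2$. Then (\ref{law}) gives
\[
\bar\gamma=1,\quad\bar\sigma=\epsilon,\quad\bar\beta=b/\dot T,\quad\bar h=(h-ab)/\dot T^2 .
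\]
Take $\dot T=b$ in Case i and $\dot T=|\kappa|^{1/2}$ in Case ii. The result is
\begin{equation}
(u_t+uu_x+b_0u+u_{xxx})_x+\epsilon u_{yy}+h_0=0, \label{const}
\end{equation}
with the constants $(b_0,h_0)=(1,\kappa/b^2)$ and $(0,{\rm sgn}\,\kappa)$ respectively. The algebra of (\ref{const}) is $L_p\oplus_s\{\partial_t\}$. In both cases the solutions invariant under $\partial_t$ satisfy the equation of Boussinesq type
\[
(uu_x+b_0u+u_{xxx})_x+\epsilon u_{yy}+h_0=0 .
\]

\hd{5. \ Conservation laws of the GKPE}

A local conservation law of (\ref{E}) can be represented by functions $\Phi^t,\Phi^x,\Phi^y$ of the free coordinates whose divergence vanishes on $\cE$. Since $D_x$ and $D_t$ preserve functions of the free coordinates, we have identically
\[
D_t\Phi^t+D_x\Phi^x+D_y\Phi^y=\sum_{i,l}\frac{\partial\Phi^y}{\partial u_{(i,1,l)}}\,D_x^iD_t^l\Big(\frac E\sigma\Big).
\]
Integration by parts in $x$ and $t$ gives an equivalent law with divergence $\Lambda E$, where the {\it multiplier} $\Lambda$ depends only on the free coordinates. Applying the Euler operator gives $\cL^*\Lambda=0$ on $\cE$, with $\cL^*$ the formal adjoint. We also use a standard fact: for an equation in Kovalevskaya form, a conservation law is trivial if and only if its multiplier vanishes on $\cE$ (Mart\'\i nez Alonso [8]; [11], section 4.3). Equation (\ref{E}) has this form when solved for $\partial_x^Nu$.

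Suppose now that (\ref{E}) can be written as
\begin{equation}
E=E_0+\sum_{i=0}^2D_x^iF_i(x,y,t,u), \label{E2}
\end{equation}
where $E_0$ is linear in the $u_J$ and $F_{2,uu}$ vanishes on no nonempty open set. This covers (\ref{kp})--(\ref{gkp}). Let $\cL^*\Lambda=0$ on $\cE$. Put $R=\Lambda'$ and write $(E')^*\Lambda=ME$. The two variations of this identity are
\begin{align}
\cL^*R\phi&=M\cL\phi-\phi\sum_iF_{i,uu}(-D_x)^i\Lambda, \label{w1}\\
\cL^*\Lambda''(\phi,\psi)&\equiv M\sum_iD_x^i(F_{i,uu}\phi\psi)-\phi\psi\sum_iF_{i,uuu}(-D_x)^i\Lambda\nonumber\\
&\qquad-\sum_iF_{i,uu}\big[\phi(-D_x)^iR\psi+\psi(-D_x)^iR\phi\big]. \label{w2}
\end{align}
Assume $R\ne0$, with weight $n\ge0$ and symbol $r$. The symbol of $\cL^*$ is $P(-k)$.

If $N$ is odd, then $P(-k)=P(k)-2\gamma p^N$. By (\ref{w1}) the reduced polynomial $p^Nr$ is a multiple of $P$. Hence $r=0$, a contradiction.

If $N$ is even, then $P(-k)=P(k)$, and by (\ref{w1}) $M$ has weight $n$ and symbol $r$. The right side of (\ref{w2}) has weight at most $n+2$, with symbol
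\[
F_{2,uu}\big[\tilde r(k_1+k_2)-\tilde r(k_1)-\tilde r(k_2)\big],\qquad\tilde r=p^2r .
\]
The polynomial $\tilde r$ is reduced and has no constant or linear terms. Lemmas 1 and 2, with $e=F_{2,uu}$, give $r=0$ on a dense set. This is again a contradiction.

So $R=0$ and $\Lambda=\Lambda(x,y,t)$. For the GKPE, the equation $\cL^*\Lambda=0$ now reads
\[
\Lambda_{xt}+u\Lambda_{xx}-\beta\Lambda_x+\gamma\Lambda_{xxxx}+\sigma\Lambda_{yy}=0 .
\]
It splits into $\Lambda_{xx}=0$ and $\Lambda_{xt}-\beta\Lambda_x+\sigma\Lambda_{yy}=0$. The general solution is
\begin{equation}
\Lambda=(f_1+f_2y)\,x+f_3+f_4y-\frac{\dot f_1-\beta f_1}{2\sigma}\,y^2-\frac{\dot f_2-\beta f_2}{6\sigma}\,y^3, \label{Lam}
\end{equation}
with arbitrary $f_1(t),\dots,f_4(t)$. For each such $\Lambda$, differentiation shows that $\Lambda E$ is the divergence of
\begin{equation}
\begin{gathered}
\Phi^t=-\Lambda_xu,\qquad\Phi^y=\sigma(\Lambda u_y-\Lambda_yu),\\
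\Phi^x=\Lambda(u_t+uu_x+\beta u+\gamma u_{xxx})-\Lambda_x\big(\tfrac12u^2+\gamma u_{xx}\big).
\end{gathered}\label{cur}
\end{equation}
This proves:

\res{Theorem 3}{Every local conservation law of an equation (\ref{E}) of the form (\ref{E2}) has a multiplier depending only on $x,y,t$. Every local conservation law of the GKPE is equivalent to exactly one of the laws (\ref{Lam})--(\ref{cur}).}

For the KP equation these four families are known [2]. Theorem 3 shows that there are no others at any order.

Some restriction such as (\ref{E2}) is necessary. The equation
\[
(u_t+u_{xxxxx}+2uu_{xxx}-u_xu_{xx})_x+u_{yy}=0
\]
belongs to the family of [15], whose multipliers were classified there up to order two. It has the third-order multiplier $u_{xxx}$. Indeed, $u_{xxx}$ times the nonlinear part equals $D_x(uu_{xxx}^2-\frac13u_{xx}^3)$, and $u_{xxx}$ times a derivative of even order is a divergence.

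\hd{6. \ The potential form of the GKPE}

The densities in (\ref{cur}) are linear in $u$. To look for momentum and energy we put $u=v_x$, as in [1], and consider
\begin{equation}
W:=v_{xt}+v_xv_{xx}+\beta v_x+\gamma v_{xxxx}+\sigma v_{yy}=0. \label{pot}
\end{equation}
Then $D_xW$ is the left side $E$ of (\ref{gkp}). The term $v_xv_{xx}$ has weight $3<4$, so Theorem 1 applies. Every symmetry has a characteristic $\hat Q=\hat\nu v+\hat\chi-Vv$ of the form (\ref{Q}), with $W'\hat Q+VW=\hat\mu W$.

The coefficient of $v_t$ in this identity gives $\hat\nu_x=0$. Those of $v_{xt}$, $v_{xxxx}$, $v_{yy}$ and $v_xv_{xx}$ give
\[
\hat\mu=\hat\nu-\xi_x-\dot\tau=\hat\nu-4\xi_x+\tau\Gamma=\hat\nu-2\eta_y+\tau S=2\hat\nu-3\xi_x .
\]
Hence
\begin{equation}
\xi_x=\frac{\dot\tau+\tau\Gamma}3,\qquad\hat\nu=\frac{2\tau\Gamma-\dot\tau}3,\qquad
\eta_y=\frac{4\dot\tau+\tau\Gamma+3\tau S}6 . \label{rel}
\end{equation}
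Applying $D_x$ to the identity shows that $Q=D_x\hat Q$ is a symmetry of the GKPE.

Conversely, let $Q$ be a symmetry (\ref{Q}) of the GKPE. By section 3 and the form of (\ref{tr}), $\nu$, $\xi_x$ and $\mu$ depend only on $t$. Choose $\hat\nu=\nu+\xi_x$, $\hat\mu=\mu+\xi_x$ and $\hat\chi_x=\chi$. Then $D_x\hat Q=Q$, and $D_x(W'\hat Q+VW-\hat\mu W)=0$ identically. The bracket is thus a function of $y,t$. It is removed by adding a suitable function of $y,t$ to $\hat\chi$, since $W'$ acts on such functions as $\sigma\partial_y^2$. So $Q$ lifts to a symmetry of (\ref{pot}), uniquely up to a term $g_0(t)+g_1(t)y$.

Put $\rho=\exp(2\int\beta\,dt)$. Then $\rho W$ is the Euler-Lagrange expression of
\[
\rho\,\big(-\tfrac12v_xv_t-\tfrac16v_x^3+\tfrac12\gamma v_{xx}^2-\tfrac12\sigma v_y^2\big),
\]
so $\rho W'$ is self-adjoint. Every multiplier in the free coordinates is therefore $\rho\hat Q$ for some symmetry $\hat Q$. Such a function is a multiplier exactly when the Euler operator annihilates $\rho\hat QW$. By (\ref{rel}), the Euler operator gives
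\[
\rho W'\hat Q+(\hat Q')^*(\rho W)=(\hat\mu+\hat\nu+\xi_x+\eta_y+\dot\tau+2\beta\tau)\,\rho W=2b\tau\rho W .
\]
We have obtained:

\res{Theorem 4}{The generalized symmetries of (\ref{pot}) are the lifts $\hat Q$ of the symmetries in Theorem 2, including the lifts $g_0(t)+g_1(t)y$ of zero. Its local conservation laws are exactly those with multipliers $\rho\hat Q$ for which $b\tau=0$. In particular, a law of energy type, meaning one with $\tau$ not identically zero, exists in Cases ii and iii and in no other case.}

\hd{7. \ Conclusions}

No equation (\ref{E}) satisfying (H1) and (H2) has a local symmetry of genuinely higher order. This holds for the integrable KP equation and for its variable coefficient, dissipative and fifth-order relatives alike.

For the GKPE, the algebra $L_p$ of [9] is the whole algebra of generalized symmetries except in Cases i--iii. These cases are recognized from the two functions (\ref{bk}). In Cases i and ii there is exactly one further generator, and the equation reduces to (\ref{const}).

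The local conservation laws of the GKPE are exhausted by (\ref{Lam})--(\ref{cur}). Those of the potential form are given by Theorem 4.

The results concern symmetries and conservation laws that are local in $u$ or in the potential $v$. Those that require further nonlocal variables, such as the general flows of the KP hierarchy, are not classified here.

\begin{center}{\bf References}\end{center}
\begin{enumerate}
\item Anco S C, Gandarias M L and Recio E 2017 arXiv:1710.02739
\item Anco S C and Recio E 2020 arXiv:2006.03639
\item Brugarino T and Greco A M 1991 {\it J. Math. Phys.} {\bf 32} 69-71
\item Chapovskyi Ye Yu and Koval S D 2026 arXiv:2611.15833
\item David D, Kamran N, Levi D and Winternitz P 1986 {\it J. Math. Phys.} {\bf 27} 1225
\item G\"ung\"or F and \"Ozemir C 2014 arXiv:1402.1941
\item G\"ung\"or F and Winternitz P 2002 {\it J. Math. Anal. Appl.} {\bf 276} 314-328 (arXiv:nlin/0109009)
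\item Mart\'\i nez Alonso L 1979 {\it Lett. Math. Phys.} {\bf 3} 419-424
\item Mayil Vaganan B, Pandiaraja D and Senthilkumaran M 2010 arXiv:1003.2513
\item Mikhailov A V and Yamilov R I 1998 {\it J. Phys. A: Math. Gen.} {\bf 31} 6707-6715
\item Olver P J 1993 {\it Applications of Lie Groups to Differential Equations} 2nd edn (New York: Springer-Verlag)
\item Orlov A Yu and Winternitz P 1994 arXiv:hep-th/9403005
\item Sanders J A and Wang J P 1998 {\it J. Differential Equations} {\bf 147} 410-434
\item Schwarz F 1982 {\it J. Phys. Soc. Japan} {\bf 51} 2387
\item Serwa N 2026 arXiv:2605.02473
\item Va\v s\'\i\v cek J 2018 arXiv:1810.02863
\item Wang J P 2006 {\it J. Math. Phys.} {\bf 47} 113508
\item Zakharov V E and Schulman E I 1980 {\it Physica D} {\bf 1} 192-202
\end{enumerate}

\end{document}
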